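\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Tm}{\mathsf T}
\newcommand{\Nm}{\mathsf N}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ex}{\hat{\mathbf x}}
\newcommand{\ez}{\hat{\mathbf z}}

\title{Exact relativistic limit of thermal electron decoherence:\\
from a light-front sum rule to exponential loss of coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the high-energy limit of the mutual coherence of an electron wave that passes through or near a specimen in thermal equilibrium. The specimen has finite thickness and arbitrary shape. Its linear response is passive, reciprocal and nonmagnetic, with finite conductivity, and may be dispersive and nonlocal. Within the nonrecoil description we make no frozen-disorder, Markov, bulk or nonretarded approximation. We prove that the decoherence exponent converges to a Matsubara series with nonnegative terms, whose classical term is a purely electrostatic energy. This term obeys a sharp bound that depends only on geometry. We evaluate it for an electrolyte layer, a long hole of any cross-section and a circular aperture. For the electrolyte, the exponent of the intermediate algebraic decay exceeds the value for frozen ionic disorder by a factor equal to the solvent permittivity. We then solve the large-separation problem for conducting multilayer films at finite velocity. The coherence decays exponentially, at a rate given by an elementary function of the velocity and the sheet conductance. At high energy the decay length tends to $\hbar c/(4\alpha k_BT)$, or $0.26$~mm at room temperature, for every such film. The rate always approaches its limit from below. Relativistic saturation is therefore general, but the saturated value is not a floor: the decay rate is smallest at a finite beam energy.
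\end{abstract}

\section{Introduction}
\label{sec:intro}

Loss of coherence in a fluctuating electromagnetic environment is a problem shared by electron interferometry, electron microscopy and the physics of fast particles in plasmas. When the environment responds linearly, the fluctuation--dissipation theorem expresses the visibility of two-path interference as $e^{-P}$, where $P$ is a frequency integral over the electromagnetic Green tensor~\cite{Levinson,Scheel,Velasco24,Velasco26}. The effect has practical consequences, since thermal currents in conducting parts limit the resolution of corrected microscopes~\cite{Uhlemann}.

The integral for $P$ has been studied one geometry at a time. Velasco, Di Giulio and Garc\'{\i}a de Abajo found exponential thermal decoherence near a perfectly conducting half-plane~\cite{Velasco24}, and later treated bulk media, planar surfaces and films~\cite{Velasco26}. Velasco and Garc\'{\i}a de Abajo obtained a formula independent of conductivity and velocity for a long circular hole in a good conductor, and solved the circular aperture numerically~\cite{VelascoHole}.

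For Coulomb fluids, Budkov~\cite{Budkov} derived a relativistic saturation law. In his model the electron couples with strength $1/(\hbar v)$ to a frozen Gaussian potential with the bulk Debye--H\"uckel correlator. After a longitudinal Markov projection, the coherence at transverse separation $\rho$ decays as $\rho^{-\eta}$. The exponent decreases with energy to the floor
\begin{equation}
\eta_{\rm min}=\frac{2e^2k_BTL}{\varepsilon\hbar^2c^2},
\label{eq:eta_old}
\end{equation}
where $L$ is the thickness and $\varepsilon$ the permittivity of the solvent. Companion papers add ionic dynamics~\cite{BudkovDyn} and a finite path length~\cite{BudkovSlab}. With the bulk correlator retained, the power law then ends in a plateau at $\rho\gg L$. These models leave out the transverse field, the fluctuations of the solvent and the field outside the sample. It is thus natural to ask whether saturation survives in the full Maxwell problem, what the limit is, and whether it is a floor.

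We answer these three questions. The answers involve the length
\begin{equation}
\ell_T=\frac{\hbar^2c^2}{4e^2k_BT}=\frac{\hbar c}{4\alpha k_BT},
\label{eq:ellT}
\end{equation}
where $\alpha$ is the fine-structure constant. Write $\beta=v/c$ and $\gamma=(1-\beta^2)^{-1/2}$. Our first result is that, for a specimen of any shape,
\begin{equation}
\lim_{\gamma\to\infty}P=\frac{1}{32\pi\ell_T}\Big[U+2\sum_{n\ge1}Y(i\xi_n)\Big],
\qquad \xi_n=\frac{2\pi nk_BT}{\hbar}.
\label{eq:main1}
\end{equation}
Here $U/8\pi$ is the electrostatic energy gained by polarizing the specimen with two opposite unit line charges placed on the paths. The terms $Y(i\xi_n)$ are nonnegative response functions at imaginary frequency. Our second result is that, for a film with dc sheet conductance $\Sigma>0$ and $g=2\pi\Sigma/c$,
\begin{equation}
\lim_{\rho\to\infty}\frac{P}{\rho}=\frac{\Phi(\beta,g)}{\ell_T},
\qquad
\Phi(\beta,g)=\frac1{\beta^2}\left[1-\frac{g\,[3\beta+g(2+\beta^2)]}{2\gamma(\beta+g)^2}\right].
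\label{eq:main2}
\end{equation}

The method has clear antecedents. For a homogeneous relativistic plasma, Aurenche, Gelis and Zaraket~\cite{AGZ} found a sum rule for the scattering kernel of a lightlike particle. Caron-Huot~\cite{CaronHuot} explained it by causality and reduced lightlike correlators to Matsubara sums. In optics, Purcell's sum rule relates integrated extinction to static polarizability~\cite{Purcell,Sohl}. We also use the oscillator representation of the scattering operator given by Zhang, Monticone and Miller~\cite{Zhang}. Electrostatic sum rules have been used to bound the coupling of an electron to one mode or one frequency window~\cite{Xie,Zhao}. The new elements here are the equality~\eqref{eq:main1} for inhomogeneous specimens with boundaries, the proof that it is the limit of the subluminal problem, the resulting bound and exact solutions, and the law~\eqref{eq:main2}.

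Section~\ref{sec:model} states the assumptions and defines $P$. Section~\ref{sec:sumrule} proves Eq.~\eqref{eq:main1}, and Sec.~\ref{sec:static} bounds and evaluates $U$. Section~\ref{sec:film} derives Eq.~\eqref{eq:main2}. Consequences are discussed in Secs.~\ref{sec:implications} and~\ref{sec:conclusion}. The technical estimates are proved in the appendices.

\section{Causal specimen and decoherence exponent}
\label{sec:model}

We use Gaussian units. The specimen occupies a region $\Omega$, possibly unbounded, inside the slab $|z|\le L/2$. Brackets and norms refer to square-integrable vector fields on $\Omega$. The total electric field produces a polarization $p/4\pi$, with $p=\chi(\omega)E_{\rm tot}$. We make three assumptions about the operator $\chi$.
\begin{itemize}
\item[(A1)] \emph{Passivity, reciprocity and finite oscillator strength.} For $\im\omega>0$,
\begin{equation}
\chi(\omega)=\int_0^\infty\frac{dm(s)}{s^2-\omega^2},
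\end{equation}
where $m$ is a measure with real, symmetric, nonnegative operator values and total mass at most $\omega_p^2$.
\item[(A2)] \emph{Finite conductivity.} There is a constant $\sigma_*$ with $\|\chi(i\xi)\|\le\sigma_*/\xi$ for all $\xi>0$.
\item[(A3)] \emph{Subluminal matter.} For some $c_m<c$, the current response $J(t)=\int\cos(st)\,dm(s)$ does not connect points with $|z-z'|>c_m|t|$.
\end{itemize}
The electron velocity satisfies $c_m<v<c$. Local dielectrics and normal metals, including anisotropic and inhomogeneous ones, obey these assumptions with $c_m=0$.

Debye screening is included through the electrolyte model
\begin{equation}
\chi(\omega)=\varepsilon_b(\omega)-1+\omega_i^2\left(-c_m^2\nabla\nabla\!\cdot\,-\,\omega^2-i\omega/\tau\right)^{-1},
\label{eq:electrolyte}
\end{equation}
with no ionic current through the walls. The solvent has a local permittivity $\varepsilon_b(\omega)$ with $\varepsilon_b(0)=\varepsilon$. The ions have plasma frequency $\omega_i$, thermal speed $c_m$ and friction time $\tau$, and the inverse Debye length is given by $\varepsilon\kappa^2=\omega_i^2/c_m^2$. The ionic term is a superposition of damped oscillators, which gives (A1) and (A2). It solves a damped wave equation with speed $c_m$, which gives (A3).

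A polarization radiates the field $E=-\Nm p$, where in wave-vector space
\begin{equation}
\Nm(\omega)=\frac{\mathbf q\mathbf q-k^2}{q^2-k^2},\qquad k=\frac{\omega}{c}.
\label{eq:N}
\end{equation}
An incident field $E_0$ therefore induces $p=\Tm E_0$, with $\Tm=(1+\chi\Nm)^{-1}\chi$. The operator $\Tm$ exists and is analytic for $\im\omega>0$, because the curl part of Maxwell's equations is self-adjoint and $\im[k(1+\chi)]\ge\im k$. Since $\Nm(i\xi)\ge0$, we have $0\le\Tm(i\xi)\le\chi(i\xi)$. The oscillator representation~\cite{Zhang}, which is recovered in Sec.~\ref{sec:sumrule}, reads
\begin{equation}
\Tm(\omega)=\int_0^\infty\frac{s^2\,d\nu(s)}{s^2-\omega^2},
\qquad
d\nu(s)=\frac{2}{\pi s}\im\Tm(s+i0)\,ds\ge0 .
\label{eq:nu}
\end{equation}
Boundary values on the real axis are understood as measures.

Consider two straight paths parallel to $z$ at transverse positions $\bm\rho_1$ and $\bm\rho_2$, a distance $\rho$ apart. As an ultraviolet cutoff, each path has a narrow, smooth, nonnegative radial profile of compact support. Its Fourier transform is $F(Q)$, with $F(0)=1$. The difference of the two currents is $j=e\,\ez\,e^{i\omega z/v}n(\bm\rho)$, where
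\begin{equation}
\widetilde n(\mathbf Q)=F(Q)\left(e^{-i\mathbf Q\cdot\bm\rho_1}-e^{-i\mathbf Q\cdot\bm\rho_2}\right).
\end{equation}
Our starting point is the standard result for a nonrecoiling electron in a linear environment at temperature $T$ [Ref.~\cite{Velasco26}, Eqs.~(9a) and (11)]. The modulus of the mutual coherence is $e^{-P}$, with
\begin{equation}
P=\frac12\int_0^\infty d\omega\,\coth\frac{\hbar\omega}{2k_BT}\,\Gamma(\omega),
\qquad
\Gamma(\omega)=-\frac{1}{\pi\hbar\omega}\re\int d^3r\,j^*\!\cdot E[j],
\label{eq:Pstart}
\end{equation}
where $E[j]$ is the total field generated by $j$.

The vacuum field of $j$ is $E_0=-(4\pi i/\omega)\Nm j=(e/v)\,a_v(\omega)$, where
\begin{equation}
a_v(s)=e^{isz/v}b_v(s),\qquad
\widetilde b_v(\mathbf Q;s)=-4\pi i\,\widetilde n(\mathbf Q)\,\frac{\mathbf Q+\ez\,y/\gamma}{Q^2+y^2},
\qquad y=\frac{s}{\gamma v}.
\label{eq:av}
\end{equation}
At zero frequency this is the electrostatic field of two opposite line charges:
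\begin{equation}
a_v(0)=f=-\nabla u,\qquad \widetilde u=4\pi\widetilde n/Q^2 .
\end{equation}
We also define $a_c(s)=e^{isz/c}f$.

All wave vectors in $j$ have $q\ge\omega/v>k$, so $\Nm$ and its adjoint act on $j$ in the same way. Inserting $E[j]=E_0-\Nm\Tm E_0$ in Eq.~\eqref{eq:Pstart} then gives $\Gamma=\im\langle E_0,\Tm E_0\rangle/(4\pi^2\hbar)$. For a weight $w(s)\ge0$, introduce the seminorm
\begin{equation}
[a]_w^2=\int_0^\infty w(s)\,\langle a(s),d\nu(s)\,a(s)\rangle .
\end{equation}
The exponent and its classical part are
\begin{equation}
P=\frac{[a_v]_{w_T}^2}{32\pi\ell_T\beta^2},\qquad
P_{\rm cl}=\frac{[a_v]_1^2}{32\pi\ell_T\beta^2},\qquad
w_T(s)=\frac{\hbar s}{2k_BT}\coth\frac{\hbar s}{2k_BT}.
\label{eq:P}
\end{equation}
The classical part is the value obtained from equipartition, as in theories of classical disorder. Since $w_T\ge1$, we always have $P\ge P_{\rm cl}$.

\section{Light-front sum rule and the relativistic limit}
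\label{sec:sumrule}

We first define the quantities in Eq.~\eqref{eq:main1}. Let
$\chi_0[E]=\lim_{\xi\downarrow0}\langle E,\chi(i\xi)E\rangle$ be the static response. The limit is monotone and may be infinite. Set
\begin{equation}
U=\min_\phi\left\{\int_{\mathbb R^3}|\nabla\phi|^2\,d^3r+\chi_0[f-\nabla\phi]\right\},
\qquad
Y(\omega)=\langle f,e^{-i\omega z/c}\,\Tm(\omega)\,e^{i\omega z/c}f\rangle .
\label{eq:UY}
\end{equation}
We shall prove that (A1)--(A3) imply Eq.~\eqref{eq:main1} and
\begin{equation}
P_{\rm cl}^\infty\equiv\lim_{\gamma\to\infty}P_{\rm cl}=\frac{U}{32\pi\ell_T}.
\label{eq:Pcl}
\end{equation}

The main step is to show that the specimen remains passive when time is measured from a front moving at a speed $V\ge c$. Write $\chi_V=e^{-i\omega z/V}\chi\,e^{i\omega z/V}$, and define $\Tm_V$ in the same way. Appendix~\ref{app:tilt} shows that for every $V>c_m$
\begin{equation}
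\omega\chi_V(\omega)=\int_{-\infty}^\infty\frac{dm_V(s)}{s-\omega},
\qquad m_V\ge0,\qquad m_V(\mathbb R)\le M=\Big(1+\frac{2V}{V-c_m}\Big)\omega_p^2 .
\label{eq:tilt}
\end{equation}

To include the field, take $\im\omega>0$ and the incident field $e^{i\omega z/V}f$, where for the moment $f$ is arbitrary. The scattered fields are square integrable and obey $\nabla\times E=ikH$ and $\nabla\times H=-ik(E+p)$. With $\mathbf S=\re(E^*\times H)$, these equations give
\begin{equation}
-\im(k\,E^*\!\cdot p)=\nabla\cdot\mathbf S+(\im k)(|E|^2+|H|^2).
\end{equation}
Multiply by the bounded weight $W(z)=\exp[2\im\omega\,\min(z,L/2)/V]$, which equals $|e^{-i\omega z/V}|^2$ on $\Omega$, and integrate:
\begin{equation}
-\im\int W k\,E^*\!\cdot p\,d^3r
=\int\left[(\im k)W(|E|^2+|H|^2)-W'S_z\right]d^3r\ge0 .
\label{eq:poynting}
\end{equation}
The inequality follows from $2|S_z|\le|E|^2+|H|^2$ and $0\le W'\le2(\im k)W$. The last bound is where $V\ge c$ is needed.

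Put $\mathcal E=f+e^{-i\omega z/V}E$ and $h(\omega)=\omega\langle f,\Tm_Vf\rangle$. Since $e^{-i\omega z/V}p=\chi_V\mathcal E$,
\begin{equation}
h=\langle f,\omega\chi_V\mathcal E\rangle
=\langle\mathcal E,\omega\chi_V\mathcal E\rangle-\omega\int W E^*\!\cdot p\,d^3r .
\end{equation}
Apply Eqs.~\eqref{eq:tilt} and~\eqref{eq:poynting} to the second form, and the Cauchy--Schwarz inequality to the first. The result is
\begin{equation}
\im h\ \ge\ \im\omega\int\frac{\langle\mathcal E,dm_V(s)\mathcal E\rangle}{|s-\omega|^2}
\ \ge\ \frac{\im\omega}{M\|f\|^2}\,|h|^2 .
\end{equation}
Hence $\im h\ge0$ and $|h|\le M\|f\|^2/\im\omega$. By the Herglotz theorem, an analytic function in the upper half-plane with these two properties has the form $\int d\mu(s)/(s-\omega)$, where $\mu\ge0$ has mass at most $M\|f\|^2$.

For $V=\infty$ this proves Eq.~\eqref{eq:nu}. Indeed, $\Tm(\omega)^\dagger=\Tm(-\omega^*)$ makes the measure even, and (A2) excludes an atom at $s=0$.

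Now take $V=c$ and $f=-\nabla u$. Because $f$ is real, $Y(-\omega^*)=Y(\omega)^*$, and the measure is again even. On the real axis $e^{i\omega z/c}$ is unitary, so $\im Y(s)=\langle a_c(s),\im\Tm(s)\,a_c(s)\rangle$. We obtain the sum rule
\begin{equation}
Y(i\xi)=\int_0^\infty\frac{s^2}{s^2+\xi^2}\,\langle a_c(s),d\nu(s)\,a_c(s)\rangle,
\qquad 0\le Y(i\xi)\le\frac{M\|f\|^2}{\xi^2}.
\label{eq:sumrule}
\end{equation}
An atom at $s=0$ would add a term proportional to $\xi^{-2}$. It is absent because $Y(i\xi)\to U<\infty$ as $\xi\to0$, as we show next.

Let $U(\xi,\xi')=\langle f,[1+\chi(i\xi)\Nm(i\xi')]^{-1}\chi(i\xi)f\rangle$. This function decreases in both arguments, since $\chi(i\xi)$ decreases and $\Nm(i\xi')$ increases. As $\xi'\to0$, the operator $\Nm(i\xi')$ converges strongly to the projector on gradient fields. Therefore
\begin{equation}
U(\xi,0)=\min_\phi\left\{\int|\nabla\phi|^2\,d^3r+\langle f-\nabla\phi,\chi(i\xi)(f-\nabla\phi)\rangle\right\},
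\label{eq:Uxi}
\end{equation}
as the Euler--Lagrange equation confirms. Clearly $U(\xi,0)\le U$, and $U$ is finite by the trial function in Sec.~\ref{sec:static}. The minimizing gradients thus have a weak limit point as $\xi\to0$. By monotonicity and weak lower semicontinuity, the functional~\eqref{eq:Uxi} at any fixed frequency, evaluated on this limit point, is at most $\sup_\xi U(\xi,0)$. Sending that frequency to zero gives $\sup_\xi U(\xi,0)=U$. Monotone limits commute, so
\begin{equation}
\lim_{\xi\downarrow0}\langle f,\Tm(i\xi)f\rangle=\lim_{\xi\downarrow0}U(\xi,\xi)=U .
\label{eq:static}
\end{equation}

Next write $f_+=f\cosh(\xi z/c)$ and $f_-=f\sinh(\xi z/c)$. Since $\Tm(i\xi)$ is real and symmetric,
\begin{equation}
Y(i\xi)=\langle f_+,\Tm(i\xi)f_+\rangle-\langle f_-,\Tm(i\xi)f_-\rangle .
\end{equation}
Here $\|f_-\|=O(\xi)$, $\|f_+-f\|=O(\xi^2)$ and $\|\Tm(i\xi)\|\le\sigma_*/\xi$. Thus $Y(i\xi)=\langle f,\Tm(i\xi)f\rangle+O(\xi)\to U$.

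Letting $\xi\to0$ in Eq.~\eqref{eq:sumrule} gives $[a_c]_1^2=U$. The expansion $w_T(s)=1+2\sum_{n\ge1}s^2/(s^2+\xi_n^2)$ has nonnegative terms, so it gives
\begin{equation}
[a_c]_{w_T}^2=U+2\sum_{n\ge1}Y(i\xi_n).
\end{equation}
The series converges by the bound in Eq.~\eqref{eq:sumrule}. Finally, Appendix~\ref{app:limit} shows that $[a_v]_w\to[a_c]_w$ as $v\to c$, for both $w=1$ and $w=w_T$. This completes the proof of Eqs.~\eqref{eq:main1} and~\eqref{eq:Pcl}.

No relaxation time of the medium enters Eq.~\eqref{eq:Pcl}. A static calculation becomes exact at $v\to c$ even when the medium relaxes much faster than the electron crosses it. The physical reason is that no disturbance can overtake the front on which the electron travels.

\section{Geometric bound and exact solutions}
\label{sec:static}

Any trial potential with $\nabla\phi=f$ on $\Omega$ removes the material term from Eq.~\eqref{eq:UY}. Hence
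\begin{equation}
U\le U_\Omega\equiv\min\left\{\int|\nabla\phi|^2\,d^3r:\ \nabla\phi=f\text{ on }\Omega\right\}.
\label{eq:thomson}
\end{equation}
For a local conductor, $\chi_0[E]=\infty$ unless $E=0$. Equality then holds, however small the conductivity is.

For the full slab the minimizer is $\widetilde\phi=-\widetilde u$ inside and $\widetilde\phi=-\widetilde u\,e^{-Q(|z|-L/2)}$ outside. Each mode contributes $|\widetilde u|^2(Q^2L+2Q)$. This potential is admissible for every $\Omega$. Using $\int_0^\infty[1-J_0(x)]x^{-2}dx=1$, we find for every specimen of thickness at most $L$
\begin{align}
P_{\rm cl}^\infty
&\le\frac1{2\ell_T}\int_0^\infty\frac{dQ}{Q}F^2\,[1-J_0(Q\rho)]\Big(L+\frac2Q\Big)
\nonumber\\
&\le\frac{\rho}{\ell_T}+\frac{L}{2\ell_T}\int_0^\infty\frac{dQ}{Q}F^2\,[1-J_0(Q\rho)] .
\label{eq:bound}
\end{align}
A uniform conducting slab attains the first line. No choice of material, resonance or patterning can exceed it.

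We now give three exact solutions, derived in Appendix~\ref{app:electrostatics}. The first is a layer of the electrolyte~\eqref{eq:electrolyte} in vacuum. For all $\rho$, $L$ and $\kappa$,
\begin{equation}
P_{\rm cl}^\infty=\frac1{2\ell_T}\int_0^\infty\frac{dQ}{Q}F^2\,[1-J_0(Q\rho)]\,U_Q,
\qquad
U_Q=LD+\frac{2D^2/Q}{1+\dfrac{Q}{\varepsilon Q_\kappa}\coth\dfrac{Q_\kappa L}{2}},
\label{eq:slab}
\end{equation}
where
\begin{equation}
Q_\kappa^2=Q^2+\kappa^2,\qquad
D=\Big(1-\frac1\varepsilon\Big)+\frac{\kappa^2}{\varepsilon(Q^2+\kappa^2)} .
\label{eq:D}
\end{equation}
Keeping only $LD$, and only the second term of $D$, reproduces the kernel of Ref.~\cite{Budkov} at $v=c$. The first term of $D$ comes from the polarization fluctuations of the solvent. For $L^{-1}\ll Q\ll\kappa$ the two terms add up to $U_Q\simeq L$. Thus $e^{-P_{\rm cl}^\infty}\propto\rho^{-\eta}$ in the window $\kappa^{-1}\ll\rho\ll L$, with
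\begin{equation}
\eta=\frac{L}{2\ell_T}=\varepsilon\,\eta_{\rm min}.
\label{eq:eta}
\end{equation}
This exponent contains no material constant. As $Q\to0$ the surface term dominates, $U_Q\simeq2/Q$, and so $P_{\rm cl}^\infty\simeq\rho/\ell_T$ at large $\rho$.

The second solution is a straight hole through a conducting plate, with both paths inside the hole. Let the cross-section be bounded, smooth and simply connected, and let $\zeta$ map it conformally onto the unit disc. Write $\zeta_j$ and $\zeta_j'$ for the map and its derivative at the paths. Then
\begin{equation}
P_{\rm cl}^\infty=\frac{L}{4\ell_T}\ln\left[\frac{\rho^2|\zeta_1'\zeta_2'|}{|\zeta_1-\zeta_2|^2}\,
\frac{|1-\zeta_1\zeta_2^*|^2}{(1-|\zeta_1|^2)(1-|\zeta_2|^2)}\right]+P_{\rm end},
\label{eq:hole}
\end{equation}
where $P_{\rm end}$ is nonnegative and bounded uniformly in $L$. For a circle the first fraction equals one. The leading term is then the formula that Ref.~\cite{VelascoHole} obtains by a multipole calculation at high conductivity and temperature. This is an independent check of Eq.~\eqref{eq:Pcl}, including its prefactor.

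The third solution is a circular aperture of radius $r_0$ in a conducting screen, in the limit $L\to0$. Let $\zeta_j$ be the complex coordinates of the paths divided by $r_0$. Then
\begin{equation}
P_{\rm cl}^\infty=\frac{r_0}{\ell_T}\left[2\re\mathrm E(\zeta_1\zeta_2^*)-\mathrm E(|\zeta_1|^2)-\mathrm E(|\zeta_2|^2)\right],
\label{eq:aperture}
\end{equation}
where $\mathrm E(x)=\int_0^{\pi/2}(1-x\sin^2\vartheta)^{1/2}d\vartheta$ is the complete elliptic integral. Near the axis this reduces to $\pi\rho^2/(8r_0\ell_T)$.

\section{Conducting films at finite velocity}
\label{sec:film}

We now fix $v$ and derive Eq.~\eqref{eq:main2} for the full quantum exponent. The film is a finite stack of homogeneous isotropic layers. Each layer is either local, with $\xi\chi(i\xi)\to4\pi\sigma\ge0$ as $\xi\to0$, or an electrolyte~\eqref{eq:electrolyte} with $\sigma=\omega_i^2\tau/4\pi$. We require $\Sigma=\int\sigma\,dz>0$. This class includes a liquid cell together with its windows.

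The problem separates into transverse wave vectors $\mathbf Q$, and we choose $\ex$ along $\mathbf Q$. In this section and in Appendix~\ref{app:film}, operators and brackets refer to functions of $z$ at fixed $\mathbf Q$. Equations~\eqref{eq:av} and~\eqref{eq:P} become
\begin{equation}
P=\frac{1}{2\ell_T\beta^2}\int_0^\infty\frac{dQ}{Q}F^2\,[1-J_0(Q\rho)]\,X(Q),
\qquad X(Q)=[e^{isz/v}b_Q]_{w_T}^2,
\label{eq:Pfilm}
\end{equation}
with
\begin{equation}
b_Q(s)=\theta(s)\Big(\ex+\frac{s}{\gamma\lambda}\,\ez\Big),\qquad
\theta(s)=\frac{\lambda^2}{\lambda^2+s^2},\qquad \lambda=\gamma vQ .
\end{equation}
Define $Y_Q(\xi)=\langle\ex,\Tm(i\xi)\ex\rangle$. Appendix~\ref{app:film} proves that $X(Q)\le{\rm const}\,(Q+Q^{-1})$ for all $Q$, and that as $Q\to0$
\begin{align}
X(Q)^{1/2}&=[\theta\ex]_1+O(1),
\label{eq:reduce}\\
\frac Q2\,Y_Q(cQx)&\to G(x)=\frac{g}{x+g\sqrt{1+x^2}}\qquad(x>0).
\label{eq:sheet}
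\end{align}

Two further limits follow from Eq.~\eqref{eq:sheet}. First, $Y_Q$ is decreasing, $G(0^+)=1$, and $Y_Q(0)\le L+2/Q$ by the slab trial function. Hence $QY_Q(0)/2\to1$. Second, Eq.~\eqref{eq:nu} shows that $Y_Q$ is a convex function of $\xi^2$. The limit~\eqref{eq:sheet} may therefore be differentiated at any $x>0$.

The frequency integral can now be done exactly. Equation~\eqref{eq:nu} gives $\int\theta\,\langle\ex,d\nu\,\ex\rangle=Y_Q(0)-Y_Q(\lambda)$. Since $\theta^2=\theta-\frac12\lambda\,\partial_\lambda\theta$,
\begin{equation}
[\theta\ex]_1^2=Y_Q(0)-Y_Q(\lambda)+\frac\lambda2\,Y_Q'(\lambda).
\end{equation}
The frequency $\lambda$ corresponds to $x=\gamma\beta$, where $\sqrt{1+x^2}=\gamma$. Therefore
\begin{equation}
\lim_{Q\to0}\frac{QX(Q)}2
=1-\frac{g}{\gamma(\beta+g)}-\frac{g\beta(1+g\beta)}{2\gamma(\beta+g)^2}
=\beta^2\,\Phi(\beta,g).
\end{equation}
In Eq.~\eqref{eq:Pfilm}, wave numbers above any fixed $Q_0$ contribute an amount bounded in $\rho$. Below $Q_0$ the function $QX(Q)$ is bounded. Changing the variable to $Q\rho$ and using dominated convergence proves Eq.~\eqref{eq:main2}.

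The limiting forms for poor and good conductors are
\begin{equation}
\Phi(\beta,0^+)=\frac1{\beta^2},\qquad
\Phi(\beta,\infty)=\frac1{\beta^2}\Big(1-\frac{2+\beta^2}{2\gamma}\Big).
\end{equation}
The first is the $1/v^2$ law of frozen disorder. The second describes thermally stimulated transition radiation at a mirror, and behaves as $3\beta^2/8$ at small $\beta$. At fixed $0<g<\infty$,
\begin{equation}
\Phi\simeq\frac{1}{2g\beta}\quad(\beta\to0),\qquad
\Phi=1-\frac{3g}{2(1+g)\gamma}+O(\gamma^{-2})\quad(\gamma\to\infty).
\label{eq:approach}
\end{equation}
The limit $\Phi\to1$ agrees with Sec.~\ref{sec:static}, although the sum rule~\eqref{eq:sumrule} was not used here. The $1/\gamma$ correction is negative for every conductance. Hence $\Phi$ attains a minimum smaller than one at a finite energy.

\section{Physical implications}
\label{sec:implications}

The saturation predicted in Ref.~\cite{Budkov} holds for every specimen satisfying (A1)--(A3). Three features of that prediction change.

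The first is the saturated value. For water, Eq.~\eqref{eq:eta} is about 80 times larger than Eq.~\eqref{eq:eta_old}. It is still small, $\eta\simeq2\times10^{-4}$ for $L=100$~nm at 300~K. Our exponents refer to all transmitted electrons, without energy filtering. Ordinary inelastic scattering lies mostly in the terms $n\ge1$ of Eq.~\eqref{eq:main1}, and at microscopic separations it can greatly exceed $P_{\rm cl}$.

The second is the long-distance law. Neither a power law nor a plateau persists for a conducting film. A charge fluctuation with wave number $Q$ has a stray field that extends a distance $1/Q$ into the vacuum on each side. The electron therefore accumulates phase over a length of order $\rho$, which eventually exceeds $L$. The resulting decay length is $\ell_T/\Phi$. At 300~K and 200~keV, Eq.~\eqref{eq:main2} gives about $0.13$~mm for $g\ll1$, $0.29$~mm for $g=1$ and $1.2$~mm for $g\to\infty$. In practical units, $g$ is $188~\Omega$ divided by the sheet resistance.

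The third is the interpretation of the limit as a floor. For any conducting film and sufficiently large $\rho$, some finite beam energy gives strictly better coherence than $\gamma\to\infty$. Expanding Eq.~\eqref{eq:main2} locates the minimum:
\begin{equation}
\begin{aligned}
\gamma&\simeq\frac{4}{3g}, & \Phi_{\rm min}&\simeq1-\frac{9g^2}{16} && (g\ll1),\\
\beta&\simeq\Big(\frac{2}{3g}\Big)^{1/3}, & \Phi_{\rm min}&\simeq\frac98\Big(\frac{2}{3g}\Big)^{2/3} && (g\gg1).
\end{aligned}
\end{equation}
A 100~nm electrolyte with conductivity 1~S/m has $g\simeq2\times10^{-5}$. The dip is then negligible and the $1/v^2$ law is accurate. For a metal film with $g\gg1$ the trend is reversed, and raising the voltage beyond the optimum increases the decay rate.

These results assume linear response, a common temperature for specimen and radiation, and infinite straight paths. They do not describe diffraction inside the specimen or the beam broadening treated in Ref.~\cite{Budkov}. Magnetic and superconducting specimens are excluded. To observe Eq.~\eqref{eq:main2}, the film and the free-flight region must be large compared with $\rho$. We have not determined the crossover separation beyond which this asymptotic law dominates the full exponent.

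\section{Conclusion}
\label{sec:conclusion}

We have obtained the exact high-energy limit of thermal electron decoherence for a linear specimen of arbitrary shape and finite thickness. Passivity on a front moving at the speed of light turns the frequency integral into a nonnegative Matsubara series. Its classical term is an electrostatic energy, which is largest for a conductor and can be evaluated exactly for layers, holes and apertures.

For conducting films we have also found the large-separation law at finite velocity. The coherence decays exponentially at the rate $\Phi(\beta,g)/\ell_T$, which depends on the film only through its sheet conductance. This rate has a minimum at a finite beam energy and tends to the universal value $4\alpha k_BT/\hbar c$ from below.

\appendix

\section{Passivity of the tilted susceptibility}
\label{app:tilt}

Here we prove Eq.~\eqref{eq:tilt}. Divide the slab into slices $j\delta\le z<(j+1)\delta$ with projectors $\Pi_j$. Put $z_\delta=\sum_jj\delta\,\Pi_j$ and $t_{jl}=(j-l)\delta/V$. The function
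\begin{equation}
J_\delta(t)=\sum_{j,l}\Pi_jJ(t+t_{jl})\Pi_l
=\frac12\int_{-\infty}^\infty e^{-ist}\,e^{-isz_\delta/V}\,dm(|s|)\,e^{isz_\delta/V}
\end{equation}
is the Fourier transform of a nonnegative operator measure of mass $J_\delta(0)$. Assumption (A1) gives $\omega\chi=i\int_0^\infty J(t)e^{i\omega t}dt$, and hence
\begin{equation}
\omega\,e^{-i\omega z_\delta/V}\chi\,e^{i\omega z_\delta/V}
=i\sum_{j,l}\int_{-t_{jl}}^\infty\Pi_jJ(t+t_{jl})\Pi_l\,e^{i\omega t}\,dt .
\label{eq:slices}
\end{equation}

Replace each lower limit by zero. The change involves $\Pi_jJ(t')\Pi_l$ only for $|t'|\le|t_{jl}|$. By (A3), this block vanishes if $(|j-l|-1)\delta>c_m|j-l|\delta/V$, that is, if $|j-l|>V/(V-c_m)$. At most $1+2V/(V-c_m)$ block diagonals remain, and each has norm at most $\omega_p^2$. The change is therefore $O(\delta)$ in norm. The same count gives $\|J_\delta(0)\|\le M$.

Up to $O(\delta)$, Eq.~\eqref{eq:slices} thus equals $i\int_0^\infty J_\delta(t)e^{i\omega t}dt$. This operator has nonnegative imaginary part and norm at most $M/\im\omega$. Letting $\delta\to0$ shows that $\omega\chi_V$ has the same two properties. The Herglotz theorem then gives Eq.~\eqref{eq:tilt}.

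\section{Passage to the ultra-relativistic limit}
\label{app:limit}

We need one general inequality. Let $\tilde\nu$ be a nonnegative operator measure on $s>0$, and let $a(s)$ be absolutely continuous. Write $a(s)=a(0)+\int_0^\infty\mathbf 1_{t<s}\,a'(t)\,dt$. The triangle inequality gives
\begin{equation}
\Big(\int\langle a,d\tilde\nu\,a\rangle\Big)^{1/2}
\le\Big(\int\langle a(0),d\tilde\nu\,a(0)\rangle\Big)^{1/2}
+\int_0^\infty\|\tilde\nu(t,\infty)\|^{1/2}\,\|a'(t)\|\,dt .
\label{eq:mink}
\end{equation}
For the measure $\nu$, Eq.~\eqref{eq:nu} and (A2) give
\begin{equation}
\nu(t,\infty)\le2\,\Tm(it)\le2\sigma_*/t .
\label{eq:tail}
\end{equation}

High frequencies require a second estimate. Fix $v_0>c_m$. We claim that for every fixed field $b$, uniformly for $v_0\le v\le c$,
\begin{equation}
[e^{isz/v}b]_{s^2}^2\le M'\|b\|^2 .
\label{eq:mass}
\end{equation}
On the line $\im\omega=\Delta\equiv2\omega_p$, we have $\|\omega\chi\|\le\omega_p^2/\Delta$ by (A1) and $\|\Nm\|\le|\omega|/\Delta$ by Eq.~\eqref{eq:N}. Thus $\|\chi\Nm\|\le1/4$. The identity $\Tm=\chi-\chi\Nm(1+\chi\Nm)^{-1}\chi$ becomes
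\begin{equation}
\omega\Tm_v=\omega\chi_v-(\omega\chi_v)B(\omega\chi_v),\qquad
\|B\|\le\frac{4e^{\Delta L/v}}{3\Delta}.
\label{eq:born}
\end{equation}
Equation~\eqref{eq:tilt} and the Cauchy--Schwarz inequality give $\|\omega\chi_vb\|^2\le M\int\langle b,dm_v(s)\,b\rangle/|s-\omega|^2$. The integral of this quantity along the line is at most $\pi M^2\|b\|^2/\Delta$, and the same holds for the adjoint. The expectation value of the last term in Eq.~\eqref{eq:born} is therefore absolutely integrable along the line, with a bound proportional to $\|b\|^2$.

Now consider
\begin{equation}
\frac2\pi\im\int_{\im\omega=\Delta}e^{-\omega^2/R^2}\langle b,\omega\Tm_vb\rangle\,d\omega .
\end{equation}
By Eq.~\eqref{eq:tilt}, the first term of Eq.~\eqref{eq:born} contributes at most $2M\|b\|^2$. The whole expression is thus at most a constant times $\|b\|^2$, uniformly for $R\ge\Delta$. In the strip $0<\im\omega\le\Delta$ we have $\|\omega\Tm_v\|\le{\rm const}/\im\omega$, so the contour can be lowered to the real axis. There the integrand is a nonnegative measure, equal to $e^{-s^2/R^2}s^2\langle e^{isz/v}b,d\nu\,e^{isz/v}b\rangle$ for $s>0$. Letting $R\to\infty$ proves Eq.~\eqref{eq:mass}.

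Applying Eq.~\eqref{eq:mink} to the measure $s^2e^{-isz/v}d\nu\,e^{isz/v}$ extends this bound to fields that depend on frequency:
\begin{equation}
[e^{isz/v}b(s)]_{s^2}\le\sqrt{M'}\Big(\|b(0)\|+\int_0^\infty\|b'(t)\|\,dt\Big).
\label{eq:mass2}
\end{equation}

We apply these estimates to the field~\eqref{eq:av}. Since $|\widetilde n|\le Q\rho|F|$ and
\begin{equation}
\left|\partial_y\frac{\mathbf Q+\ez\,y/\gamma}{Q^2+y^2}\right|\le\frac1{Q^2+y^2},
\end{equation}
we have
\begin{equation}
\|\partial_yb_v\|^2\le\Lambda(y)^2\equiv8\pi L\rho^2\int_0^\infty\frac{Q^3F^2\,dQ}{(Q^2+y^2)^2}.
\end{equation}
The function $\Lambda$ does not depend on $v$. It is $O(|\ln y|^{1/2})$ at small $y$ and $O(y^{-2})$ at large $y$. Consequently $\int\|b_v'(t)\|dt$ is bounded uniformly in $v$, and $\int t^{-1/2}\|b_v'(t)\|dt=O(\gamma^{-1/2})$. Moreover $b_v(s)\to f$ uniformly on bounded intervals of $s$.

Let $w=1$ or $w=w_T$, and split the frequency integral at $s=R$. Since $w(s)/s^2$ decreases, Eq.~\eqref{eq:mass2} bounds the part $s>R$ of $[a_v]_w^2$ by ${\rm const}\cdot w(R)/R^2$. This tends to zero as $R\to\infty$, uniformly for $v_0\le v\le c$. For the other part, use $a_v(0)=a_c(0)$ in Eqs.~\eqref{eq:mink} and~\eqref{eq:tail}:
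\begin{equation}
[(a_v-a_c)\mathbf 1_{s\le R}]_w\le\sqrt{2\sigma_*w(R)}\int_0^R\frac{dt}{\sqrt t}
\left(\Big\|\frac zv\,a_v(t)-\frac zc\,a_c(t)\Big\|+\|b_v'(t)\|\right).
\end{equation}
The right-hand side tends to zero as $v\to c$ at fixed $R$. Hence $[a_v]_w\to[a_c]_w$.

\section{Long-wavelength response of a film}
\label{app:film}

Assumptions (A1)--(A3) hold at each $\mathbf Q$ with the same constants, and so do the estimates~\eqref{eq:tail} and~\eqref{eq:mass2}. We use
\begin{equation}
|b_Q(t)|\le\min(1,\lambda/t),\qquad |b_Q'(t)|\le\frac{\lambda}{\lambda^2+t^2}.
\end{equation}
Equation~\eqref{eq:reduce} follows by removing three contributions in turn.

The first is the quantum correction. We have $0\le w_T-1\le(\hbar s/k_BT)^2/12$. By Eq.~\eqref{eq:mass2}, replacing $w_T$ by $1$ changes $X(Q)$ by an amount bounded uniformly in $Q$.

The second is the phase factor. The field $(e^{itz/v}-1)b_Q(t)$ vanishes at $t=0$, and its derivative is bounded by $(L/v)\min(1,\lambda/t)$. By Eqs.~\eqref{eq:mink} and~\eqref{eq:tail}, its seminorm $[\,\cdot\,]_1$ is $O(\lambda^{1/2})$. The same equations give $[b_Q]_1\le(L+2/Q)^{1/2}+O(\lambda^{-1/2})$. These estimates hold for all $Q$, and they prove $X(Q)\le{\rm const}\,(Q+Q^{-1})$.

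The third is the normal component. Since $(s\theta/\lambda)^2\le s^2/(s^2+\lambda^2)$, its squared seminorm is at most $\langle\ez,\Tm(i\lambda)\ez\rangle$. This in turn is bounded by the minimum~\eqref{eq:Uxi} with $f$ replaced by $\ez$. Choose $\phi=z$ in the slab, continued outside with exponential decay at rate $Q$. The residual field in the slab is $-iQz\,\ex$. The bound is then $L+O(Q)+\sigma_*Q^2L^3/(12\lambda)$, which is $O(1)$ as $Q\to0$. This proves Eq.~\eqref{eq:reduce}.

To prove Eq.~\eqref{eq:sheet}, set $\xi=cQx$ and $K=Q\sqrt{1+x^2}$, and use
\begin{equation}
Y_Q(\xi)=\sup_p\left\{2\re\langle\ex,p\rangle-\langle p,\chi^{-1}p\rangle-\langle p,\Nm p\rangle\right\}.
\label{eq:dual}
\end{equation}
Let $\mathcal G$ have the kernel $e^{-K|z-z'|}/2K$. Equation~\eqref{eq:N} gives
\begin{equation}
\Nm_{xx}=K^2\mathcal G,\qquad \Nm_{zz}=1-Q^2\mathcal G,\qquad \Nm_{xz}=\Nm_{zx}=-iQ\,\partial_z\mathcal G ,
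\end{equation}
and the $y$ block is decoupled and nonnegative. Thus $\Nm_{zz}=1+O(Q)$ and $\Nm_{xz}=O(Q)$, while the kernel of $\Nm_{xx}$ is $K/2+O(Q^2)$. Completing the square in $p_z$ gives
\begin{equation}
\langle p,\Nm p\rangle\ge\frac K2|\langle\ex,p\rangle|^2-O(Q^2)\|p\|^2 ,
\end{equation}
with equality to this accuracy when $p$ is parallel to $\ex$. By (A2), $Q^2\|p\|^2$ is at most $O(Q)\langle p,\chi^{-1}p\rangle$, so the error is negligible in Eq.~\eqref{eq:dual}.

For the material term, the Cauchy--Schwarz inequality and $\langle\ex,\chi\ex\rangle\le(4\pi\Sigma+o(1))/\xi$ give
\begin{equation}
\langle p,\chi^{-1}p\rangle\ge(1+o(1))\,\frac{\xi}{4\pi\Sigma}\,|\langle\ex,p\rangle|^2 .
\end{equation}
The trial field $p\propto\sigma(z)\ex$ attains this bound asymptotically. In a local layer this follows from the definition of $\sigma$. In an electrolyte layer we use $\chi^{-1}\le(-c_m^2\nabla\nabla\!\cdot+\,\xi^2+\xi/\tau)/\omega_i^2$. On the trial field the gradient term contributes $c_m^2Q^2$, which is $o(\xi/\tau)$. Maximizing over the amplitude of $p$ yields
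\begin{equation}
\frac1{Y_Q(\xi)}=(1+o(1))\Big(\frac{\xi}{4\pi\Sigma}+\frac K2\Big)
=(1+o(1))\,\frac Q2\Big(\frac xg+\sqrt{1+x^2}\Big),
\end{equation}
which is Eq.~\eqref{eq:sheet}.

\section{Evaluation of the electrostatic energies}
\label{app:electrostatics}

For the electrolyte layer, take one mode $Q\ne0$ of $u$ with amplitude $u_0$, and let $\psi=u_0+\phi$ be the total potential. The ionic part of $\chi_0[-\nabla\psi]$ is
\begin{equation}
\omega_i^2\sup_p\left\{2\re\langle\psi,\nabla\!\cdot p\rangle-c_m^2\|\nabla\!\cdot p\|^2\right\}=\varepsilon\kappa^2\|\psi\|^2 .
\end{equation}
We therefore minimize
\begin{equation}
\int_{-\infty}^\infty(\phi'^2+Q^2\phi^2)\,dz
+\int_{-L/2}^{L/2}\left[(\varepsilon-1)(\psi'^2+Q^2\psi^2)+\varepsilon\kappa^2\psi^2\right]dz .
\end{equation}
Inside, $\varepsilon(Q_\kappa^2\psi-\psi'')=Q^2u_0$, so $\psi=(1-D)u_0+A_1\cosh Q_\kappa z$. Outside, $\phi=A_2e^{-Q(|z|-L/2)}$. Continuity of the potential and of the normal displacement gives
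\begin{equation}
\varepsilon Q_\kappa A_1\sinh\frac{Q_\kappa L}2=-QA_2,\qquad
A_2=-\frac{Du_0}{1+(Q/\varepsilon Q_\kappa)\coth(Q_\kappa L/2)} .
\end{equation}
The minimum equals $u_0(\varepsilon Q_\kappa^2-Q^2)\int_{-L/2}^{L/2}\psi\,dz=Du_0(Q^2Lu_0-2QA_2)=Q^2u_0^2\,U_Q$. Summing over modes gives Eq.~\eqref{eq:slab}.

For the hole, let $\phi_2(\bm\rho)$ equal $-u$ in the conductor and be harmonic in the hole. Let $U_2$ be its two-dimensional Dirichlet integral. Discarding $\partial_z\phi$ and the region $|z|>L/2$ in Eq.~\eqref{eq:thomson} gives $U_\Omega\ge LU_2$. Using $\phi_2$ in the slab and its harmonic extension outside gives $U_\Omega\le LU_2+{\rm const}$. The constant is finite because $\phi_2$ has a dipole tail, and it does not depend on $L$.

Green's identity gives $U_2=4\pi[\phi_2(\bm\rho_2)-\phi_2(\bm\rho_1)]$. In the hole, away from the paths, the total potential is
\begin{equation}
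u+\phi_2=2\ln\left|\frac{1-\zeta\zeta_1^*}{\zeta-\zeta_1}\right|-2\ln\left|\frac{1-\zeta\zeta_2^*}{\zeta-\zeta_2}\right|,
\qquad u=2\ln\frac{|\bm\rho-\bm\rho_2|}{|\bm\rho-\bm\rho_1|}.
\end{equation}
Evaluating the harmonic function $\phi_2$ at the two paths shows that $U_2$ is $8\pi$ times the logarithm in Eq.~\eqref{eq:hole}.

For the aperture, $U_\Omega$ decreases as $L\to0$ to the minimum with $\phi=-u$ on the flat screen. To see this, write the flat-screen minimizer as the full-plane minimizer plus a function that vanishes on the screen. Approximate the former by the slab minimizer of Sec.~\ref{sec:static}, and the latter by compactly supported functions that vanish near the screen. The sum is admissible for small $L$.

Set $r_0=1$. On the screen, $u=2\re\sum_{m\ge1}(\zeta_1^m-\zeta_2^m)/(m\zeta^m)$. Kelvin inversion preserves the Dirichlet integral. It maps the screen with potential $r^{-m}\cos m\vartheta$ to the unit disc with potential $r^{m-1}\cos m\vartheta$. Copson's solution~\cite{Copson,Sneddon} for a unit disc held at potential $V_m(r)\cos m\vartheta$, $m\ge1$, has
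\begin{equation}
\int|\nabla\phi|^2d^3r=4\int_0^1dt\left[t^{-m}\frac{d}{dt}\int_0^t\frac{r^{m+1}V_m(r)\,dr}{\sqrt{t^2-r^2}}\right]^2 .
\end{equation}
For $V_m=r^{m-1}$ the bracket equals $\pi m\,d_m t^{m-1}$, where $d_m=(2m)!/(4^m\,m!^2)$. Different harmonics are orthogonal, so after restoring $r_0$,
\begin{equation}
U=16\pi^2r_0\sum_{m\ge1}\frac{d_m^2}{2m-1}\,|\zeta_1^m-\zeta_2^m|^2 .
\end{equation}
The series $\mathrm E(x)=\frac\pi2\big[1-\sum_{m\ge1}d_m^2x^m/(2m-1)\big]$ now gives Eq.~\eqref{eq:aperture}.

\end{document}
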